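\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\EF}{\mathrm{EF}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tg}{\mathrm{tag}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ZFC}{\mathsf{ZFC}}
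\newcommand{\ISO}{\textsf{ISO}}
\newcommand{\ANTI}{\textsf{ANTI}}
\newcommand{\clT}{\mathcal{T}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\rest}{{\restriction}}
\newcommand{\mn}{\medskip\noindent}

\title[Equivalent twins in every cardinal]{Equivalent twins in every cardinal:\\ the converse of Chang's theorem in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For which $\lambda$ are any two $\bbL_{\infty,\lambda}$-equivalent models of cardinality $\lambda$ isomorphic? By Scott and Chang, this holds when $\cf(\lambda)=\aleph_0$. Counterexamples were known for regular uncountable $\lambda$, and for singular $\lambda$ of uncountable cofinality under additional hypotheses on cardinal arithmetic. We give counterexamples in $\ZFC$ for \emph{every} $\lambda$ of uncountable cofinality.

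We also settle the same question for longer Ehrenfeucht--Fra\"iss\'e games. Let $\lambda$ be uncountable, and let the game be timed by a tree with at most $\lambda$ nodes. Then there are equivalent non-isomorphic models of cardinality $\lambda$, and even $2^\lambda$ of them, exactly when the tree has no branch long enough to list all the elements.

The models are twins in the sense of Shelah: they differ in the parity of certain finite words, and an isomorphism between them yields a branch of the tree. No pcf theory is needed.
\end{abstract}

\maketitle

\centerline{\textbf{Annotated Content}}

\mn
\textbf{\S0\quad Introduction}

We state the problem, review what was known, and state the results.

\mn
\textbf{\S1\quad Parity models}

We turn a system of equations between finite words into a family of models. Partial odd solutions give partial isomorphisms, and an embedding gives a total odd solution (\ref{a3}).

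\mn
\textbf{\S2\quad Toward equivalent twins}

In \S2(A) we define the system attached to a tree (\ref{b3}). In \S2(B) we show that it can be solved move by move along the tree (\ref{b5}).

\mn
\textbf{\S3\quad On existence in every cardinal}

A total odd solution yields a long branch (\ref{c1}). We deduce the main theorem, and show that adding such a branch makes the models isomorphic (\ref{c2}).

\setcounter{section}{-1}
\section{Introduction}

We would like to know how similar two models of a given cardinality can be without being isomorphic. Similarity will be measured by games.

\begin{definition}\label{x1}
1) Let $\clT$ be a tree, $\mu\geq2$ a cardinal, and $M,N$ models of the same relational vocabulary. The game $\EF_{\clT,\mu}(M,N)$ has two players, \ANTI\ and \ISO. In move $\xi$:
\begin{enumerate}[(a)]
\item \ANTI\ picks a node $t_\xi\in\clT$ strictly above all his earlier nodes, and names sets $A_\xi\subseteq M$ and $B_\xi\subseteq N$, each of cardinality $<\mu$.
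\item \ISO\ picks a partial isomorphism $f_\xi$ from $M$ to $N$ extending all her earlier ones. Its domain must include $A_\xi$ and its range must include $B_\xi$.
\end{enumerate}
The first player who cannot move loses.

\mn
2) $M$ and $N$ are \emph{$\EF_{\clT,\mu}$-equivalent} \underline{when} \ISO\ has a winning strategy. An ordinal is regarded as a tree with one branch.
\end{definition}

In particular, $\EF_{\omega,\lambda}$-equivalence is $\bbL_{\infty,\lambda}$-equivalence; see \cite[Ch.~5]{Di75}. On trees as clocks, see \cite{HV90} and \cite{Va95}.

\subsection{The problem}

Scott \cite{Sc65} proved that countable $\bbL_{\infty,\aleph_0}$-equivalent models are isomorphic. Chang \cite{Ch68} extended this to $\bbL_{\infty,\lambda}$ and models of cardinality $\lambda$, whenever $\cf(\lambda)=\aleph_0$. The reason is that \ANTI\ has enough time to name every element. It is natural to ask whether there is ever any other reason.

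\begin{question}\label{x2}
1) Suppose $\cf(\lambda)>\aleph_0$. Are there $\bbL_{\infty,\lambda}$-equivalent non-isomorphic models of cardinality $\lambda$?

\mn
2) More generally, suppose that $|\clT|\leq\lambda$ and that no play of $\EF_{\clT,\mu}$ lets \ANTI\ name $\lambda$ elements. Are there $\EF_{\clT,\mu}$-equivalent non-isomorphic models of cardinality $\lambda$?
\end{question}

\begin{discussion}\label{x3}
Here is the earlier work closest to ours.
\begin{enumerate}
\item[(A)] On \ref{x2}(1):
\begin{enumerate}[(a)]
\item For regular $\lambda$ the answer is yes, by an example of Morley; see \cite{NS78}.
\item For singular $\lambda=\lambda^{\aleph_0}$ the answer is yes, by Shelah \cite{Sh:188}.
\item Using pcf theory, Shelah \cite[Ch.~II, \S7]{Sh:g} obtained a positive answer for almost all the remaining singular cardinals.
\end{enumerate}
\item[(B)] On \ref{x2}(2):
\begin{enumerate}[(a)]
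\item Hyttinen and Tuuri \cite{HT91} gave examples when $\lambda=\lambda^{<\lambda}$, even among the models of any countable unstable theory.
\item Shelah \cite{Sh:836} gave examples for long games assuming $\lambda=\lambda^{\aleph_0}$. Havlin and Shelah \cite{Sh:866} extended this to further cardinals.
\item Shelah \cite{Sh:907} removed the arithmetic assumption for regular $\lambda$. He also treated singular $\lambda$ under additional hypotheses, such as $\lambda>\beth_\omega$.
\end{enumerate}
\end{enumerate}
As far as we know, neither part had been answered for all singular $\lambda$. The recent paper \cite{Sh:1261}, whose subject is forcing models of a given theory to be isomorphic, still records only ``almost all'' for part (1) in its survey of earlier work \cite[0.7]{Sh:1261}.
\end{discussion}

\subsection{The results}

We answer both parts positively in $\ZFC$. For $2\leq\mu\leq\lambda$, let
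\[
\rho(\lambda,\mu)=\begin{cases}\cf(\lambda)&\text{if }\mu=\lambda,\\ \lambda&\text{if }\mu<\lambda.\end{cases}
\]
For uncountable $\lambda$, this is the number of moves that \ANTI\ needs in order to name $\lambda$ elements. A \emph{$\rho$-branch} of a tree will mean a chain of order type $\rho$.

\begin{theorem}\label{x4}
Assume $\lambda$ is uncountable, $2\leq\mu\leq\lambda$, and $\clT$ is a tree with at most $\lambda$ nodes. \underline{Then} the following are equivalent.
\begin{enumerate}[$(a)$]
\item $\clT$ has no $\rho(\lambda,\mu)$-branch.
\item There are $\EF_{\clT,\mu}$-equivalent non-isomorphic models of cardinality $\lambda$.
\item There are $2^\lambda$ pairwise $\EF_{\clT,\mu}$-equivalent models of cardinality $\lambda$, in a finite relational vocabulary, none of which embeds into another.
\end{enumerate}
\end{theorem}

\begin{conclusion}\label{x5}
$1)$ Let $\lambda$ be infinite. Any two $\bbL_{\infty,\lambda}$-equivalent models of cardinality $\lambda$ are isomorphic \underline{iff} $\cf(\lambda)=\aleph_0$.

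\mn
$2)$ If $\cf(\lambda)>\aleph_0$, \underline{then} there are $2^\lambda$ pairwise non-isomorphic models of cardinality $\lambda$ which are $\EF_{\alpha,\lambda}$-equivalent for all $\alpha<\cf(\lambda)$ simultaneously.

\mn
$3)$ If $\lambda>\aleph_0$, \underline{then} there are $2^\lambda$ pairwise non-isomorphic models of cardinality $\lambda$ which are $\EF_{\alpha,\mu}$-equivalent for all $\alpha<\lambda$ and $2\leq\mu<\lambda$ simultaneously.
\end{conclusion}

The new content is at singular $\lambda$, where we assume nothing about exponentiation, covering numbers or pcf. For instance, $\lambda$ may lie below the continuum. We include regular $\lambda$ because the same proof covers it.

\begin{discussion}\label{x6}
We use the main idea of Shelah's construction of twins \cite[\S\S2--3]{Sh:1261}. There, two models are separated by the parity of the lengths of words. They are connected by partial isomorphisms which increase along a partial order. An actual isomorphism would be described by finite words. By countable directedness their lengths can be stabilized, and their letters then give a cofinal object in the partial order, which does not exist.

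The stabilization of finite words goes back at least to Higman and Stone \cite{HS54}. Models made of cosets of groups, as in \S1, are used in \cite{Sh:188}, \cite{Sh:836}, \cite{Sh:866} and \cite{Sh:907}.

The difficulty at a singular $\lambda$ is that the subsets of $\lambda$ of smaller cardinality have no cofinal family of size $\lambda$. So we cannot stabilize over all of them at once. One can add coordinates for countable sets to bound the lengths, but counting those coordinates is what brings in cardinal arithmetic.

Instead, we stabilize separately along each of a sequence of regular cardinals converging to $\lambda$. The new point is a way of comparing the limit words at two such cardinals without exposing either word to a small set; see \ref{b4}. Every letter carries only finitely much information, so there is nothing to count.
\end{discussion}

\subsection{Preliminaries}

\begin{notation}\label{z1}
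1) A \emph{tree} is a partial order in which the predecessors of each node are well ordered. Their order type is the height $\hgt(t)$. For $\zeta\leq\hgt(t)$, $t\rest\zeta$ is the node of height $\zeta$ below or equal to $t$.

\mn
2) A \emph{word} over a set $L$ is a finite subset of $L$. Words form a group under symmetric difference, written $+$. A word is \emph{odd} or \emph{even} according to its cardinality.

\mn
3) For a partial function $h$ on $L$ and a word $u$, let
\[
h_*(u)=\sum_{x\in u\cap\dom(h)}\{h(x)\}.
\]
So $h_*$ is additive, and $(h'\circ h)_*=h'_*\circ h_*$. If $u\subseteq\dom(h)$, then $h_*(u)$ and $u$ have the same parity.

\mn
4) $u[\varphi]$ is the set of letters of $u$ which satisfy the condition $\varphi$. This is $h_*(u)$ for a partial identity map $h$.

\mn
5) For a word $y$ over a tree, $\pr_\zeta(y)$ is $h_*(y)$, where $h(t)=t\rest\zeta$ is defined for the nodes of height $\geq\zeta$.
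\end{notation}

\begin{fact}[\cite{VPH65}]\label{z2}
On every set $I$ there is a binary relation $R$ such that the identity is the only map $f:I\to I$ satisfying $x\,R\,y\Rightarrow f(x)\,R\,f(y)$.
\end{fact}

\begin{observation}\label{z3}
If $\lambda$ is infinite, $2\leq\mu\leq\lambda$ and $\clT$ has a $\rho(\lambda,\mu)$-branch, \underline{then} $\EF_{\clT,\mu}$-equivalent models of cardinality $\lambda$ are isomorphic.
\end{observation}

\begin{proof}
Each universe is the union of $\rho(\lambda,\mu)$ sets of cardinality $<\mu$. Let \ANTI\ name these sets while climbing the branch. The union of the answers is an isomorphism.
\end{proof}

\begin{observation}\label{z4}
Let $\rho$ be an infinite cardinal. Suppose that, for $\zeta<\rho$, $y_\zeta$ is a non-empty finite set of nodes of $\clT$ of height $\zeta$, and that $\pr_\eta(y_\zeta)=y_\eta$ whenever $\eta\leq\zeta$. \underline{Then} $\clT$ has a $\rho$-branch.
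\end{observation}

\begin{proof}
For $\eta<\zeta$, every node of $y_\eta$ lies below a node of $y_\zeta$. If $\cf(\rho)=\aleph_0$, use this repeatedly along a cofinal $\omega$-sequence, and close the resulting chain downward.

Suppose $\cf(\rho)>\aleph_0$. The numbers $|y_\zeta|$ are non-decreasing, so they are constant from some $\zeta_0$ on. For $\zeta_0\leq\eta\leq\zeta$, the map $t\mapsto t\rest\eta$ is then a bijection from $y_\zeta$ onto $y_\eta$. Fix $t\in y_{\zeta_0}$. The nodes of the sets $y_\zeta$ which lie above $t$ form a $\rho$-branch.
\end{proof}

\section{Parity models}

In this section $\lambda$ is an infinite cardinal.

\begin{definition}\label{a1}
1) A \emph{$\lambda$-system} $\bfs$ consists of:
\begin{enumerate}[(A)]
\item A non-empty set $S$ of \emph{sorts}, with $|S|\leq\lambda$. Some of the sorts are \emph{marked}.
\item For each $s\in S$, a set $L_s$ of at most $\lambda$ \emph{letters}. It is non-empty if $s$ is marked.
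\item A set $\Eq$ of at most $\lambda$ \emph{equations}. An equation is a quadruple $(s,s',h,h')$, where $s,s'\in S$ and $h,h'$ are partial functions on $L_s,L_{s'}$ respectively.
\end{enumerate}

\mn
2) For $U\subseteq S$, an \emph{odd solution on $U$} is a sequence $\bar w=\langle w_s:s\in U\rangle$ such that:
\begin{enumerate}[(a)]
\item $w_s$ is a word over $L_s$, and is odd if $s$ is marked.
\item $h_*(w_s)=h'_*(w_{s'})$ whenever $(s,s',h,h')\in\Eq$ and $s,s'\in U$.
\end{enumerate}
It is \emph{total} when $U=S$.

\mn
3) For marked $s$, let $W^0_s$ and $W^1_s$ be the sets of even and of odd words over $L_s$. For unmarked $s$, let both be the set of all words over $L_s$. In either case $W^0_s$ is a group and $W^1_s$ is a coset of it.
\end{definition}

We use $\lambda$ copies of the system, and choose a parity for each copy. The vocabulary is $\{P,R,E\}$, with arities $1$, $2$ and $3$.

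\begin{definition}\label{a2}
Let $\bfs$ be a $\lambda$-system. Let $I$ be the disjoint union of $\lambda\times\Eq$ and
\[
\{(\nu,(s,g)):\nu<\lambda,\ s\in S,\ g\in W^0_s\}.
\]
Fix a relation $R$ on $I$ as in \ref{z2}. For $X:\lambda\to\{0,1\}$, define the model $M_X=M_X^\bfs$ as follows.
\begin{enumerate}[(A)]
\item Its universe is the disjoint union of $I$ and the \emph{blocks}
\[
\{(\nu,s,u):u\in W_s^{X(\nu)}\}\qquad(\nu<\lambda,\ s\in S).
\]
\item $P$ is interpreted as $I$, and $R$ as the fixed relation.
\item $E$ consists of the following triples of elements of the universe:
\begin{enumerate}[(a)]
\item $\big((\nu,(s,g)),\ (\nu,s,u),\ (\nu,s,u+g)\big)$.
\item $\big((\nu,e),\ (\nu,s,u),\ (\nu,s',u')\big)$, where $e=(s,s',h,h')$ and $h_*(u)=h'_*(u')$.
\end{enumerate}
\end{enumerate}
Each $M_X$ has cardinality $\lambda$. We say that $(\nu,s,u)$ is \emph{of sort} $s$.
\end{definition}

\begin{claim}\label{a3}
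Let $X,Y:\lambda\to\{0,1\}$.

\mn
$1)$ Let $\bar w$ be an odd solution on $U$. Define $f_{\bar w}$ to be the identity on $I$, and for $s\in U$ let
\[
f_{\bar w}(\nu,s,u)=\begin{cases}(\nu,s,u)&\text{if }X(\nu)=Y(\nu),\\ (\nu,s,u+w_s)&\text{otherwise.}\end{cases}
\]
\underline{Then} $f_{\bar w}$ is a partial isomorphism from $M_X$ to $M_Y$. Its domain and its range include $I$ and all the elements whose sort is in $U$. If $\bar w'$ extends $\bar w$, then $f_{\bar w'}$ extends $f_{\bar w}$.

\mn
$2)$ If $X\neq Y$ and $M_X$ embeds into $M_Y$, \underline{then} $\bfs$ has a total odd solution.
\end{claim}

\begin{proof}
1) Adding $w_s$ interchanges $W^0_s$ and $W^1_s$, and commutes with adding $g$. If $(s,s',h,h')\in\Eq$ and $s,s'\in U$, then by additivity
\[
h_*(u)=h'_*(u')\iff h_*(u+w_s)=h'_*(u'+w_{s'}).
\]
So $E$ and its negation are preserved. The other assertions are immediate.

\mn
2) Let $f$ be an embedding. It maps $I$ into $I$ and preserves $R$, so it is the identity on $I$. An element $x$ lies in the block of $(\nu,s)$ iff $E((\nu,(s,\varnothing)),x,x)$ holds. Hence $f$ maps each block into the corresponding block. It commutes with the action of $W^0_s$, which is transitive on both blocks. So $f$ is onto, and is an isomorphism.

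Replacing $f$ by $f^{-1}$ if necessary, we may assume that $X(\nu)=0$ and $Y(\nu)=1$ for some $\nu$. Define $w_s\in W^1_s$ by $f(\nu,s,\varnothing)=(\nu,s,w_s)$. The empty words satisfy every equation, and $f$ preserves the triples in \ref{a2}(C)(b). Therefore $\langle w_s:s\in S\rangle$ is an odd solution.
\end{proof}

\section{Toward equivalent twins}

By \ref{a3}, we need a system which has no total odd solution, but which \ISO\ can solve on larger and larger sets as the game proceeds.

\subsection{The frame}

\begin{convention}\label{b1}
1) $\lambda$ is uncountable, $2\leq\mu\leq\lambda$, and $\rho=\rho(\lambda,\mu)$. The tree $\clT$ is non-empty and has at most $\lambda$ nodes, all of height $<\rho$. For now we allow it to have a $\rho$-branch.

\mn
2) One of the following holds.
\begin{itemize}
\item \textbf{Case 1:} $\lambda$ is regular, or $\mu<\lambda$. So $\rho=\lambda$.
\item \textbf{Case 2:} $\mu=\lambda>\cf(\lambda)>\aleph_0$. So $\rho=\cf(\lambda)$.
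\end{itemize}
The remaining case, $\mu=\lambda$ and $\cf(\lambda)=\aleph_0$, will be reduced to Case 1 in \S3.

\mn
3) We fix an ordinal $J$ and regular uncountable cardinals $\kappa_k$ for $k<J$.
\begin{enumerate}[(a)]
\item If $\lambda$ is regular, then $J=1$ and $\kappa_0=\lambda$.
\item If $\lambda$ is singular, then $J=\cf(\lambda)<\kappa_0$, and $\langle\kappa_k:k<J\rangle$ is strictly increasing with supremum $\lambda$.
\item In Case 1 we also require $\kappa_0\geq\mu$.
\end{enumerate}
The letters $i,j,k$ range over $J$. A \emph{position on floor $k$} is a pair $(k,\gamma)$ with $\gamma<\kappa_k$.
\end{convention}

A move of the game will be recorded by a tag, and by an interval on each floor which has not yet been filled.

\begin{definition}\label{b2}
1) A \emph{tag} is a quadruple $\ell=(t,i,j,\delta)$, with $t\in\clT$, $i,j<J$ and $\delta<\kappa_i$, such that:
\begin{enumerate}[(a)]
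\item In Case 1, $i=j=\min\{k:\hgt(t)<\kappa_k\}$.
\item In Case 2, $i<j$.
\end{enumerate}

\mn
2) A \emph{$k$-letter} is a triple $x=(\ell,\alpha,\beta)$, where $\ell=(t,i,j,\delta)$ is a tag and:
\begin{enumerate}[(a)]
\item $i\leq k$ and $\alpha<\beta\leq\kappa_k$.
\item $\beta=\kappa_k$ \underline{iff} $k<j$.
\item If $i=k$ then $\alpha=\delta$.
\end{enumerate}
We write $t_x,i_x,j_x,\delta_x,\alpha_x,\beta_x$ for its components, and similarly for tags. The \emph{height} of $x$ is $\hgt(x)=\hgt(t_x)$.

\mn
3) For a word $u$ of letters, $\tg(u)$ is the sum of the singletons of their tags. For a word $u$ of letters or of tags, $\nd(u)$ is the sum of the singletons of their nodes. These are maps of the form $h_*$, and $\nd(\tg(u))=\nd(u)$.
\end{definition}

\begin{definition}[\textbf{Main Definition}]\label{b3}
We define the system $\bfs$. Below, $\zeta$ ranges over the ordinals $<\rho$.

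\mn
1) There are three kinds of sorts. We denote a sort and the unknown word of that sort by the same symbol.
\begin{enumerate}[(A)]
\item $a_{k,\gamma}$, for $\gamma<\kappa_k$. Its letters are the $k$-letters $x$ with $\alpha_x\leq\gamma<\beta_x$. These are the marked sorts.
\item $b_{k,\gamma,\zeta}$, for $\gamma<\kappa_k$. Its letters are the $k$-letters $x$ of height $\zeta$ with $\alpha_x\leq\gamma$.
\item $c_{i,\gamma,k,\zeta}$, for $i\leq k$ and $\gamma<\kappa_i$. Its letters are the $k$-letters $x$ of height $\zeta$ with $i_x=i$ and $\delta_x\leq\gamma$.
\end{enumerate}
The \emph{position} of the sort is $(k,\gamma)$ in (A) and (B), and is $(i,\gamma)$ in (C).

\mn
2) The equations are the following, for all values of the indices for which the sorts exist.
\begin{align*}
&\text{(E1)} & b_{k,\gamma',\zeta}[\alpha_x\leq\gamma]&=b_{k,\gamma,\zeta}\qquad\text{for }\gamma<\gamma',\\
&\text{(E2)} & a_{k,\gamma}[\hgt(x)=\zeta]&=b_{k,\gamma,\zeta}[\beta_x>\gamma],\\
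&\text{(E3)} & \pr_\zeta(\nd(a_{k,\gamma}))&=\nd(b_{k,\gamma,\zeta}),\\
&\text{(E4)} & c_{i,\gamma,k,\zeta}[\alpha_x\leq\gamma']&=b_{k,\gamma',\zeta}[i_x=i,\ \delta_x\leq\gamma],\\
&\text{(E5)} & \tg(c_{i,\gamma,k,\zeta})&=\tg\big(b_{i,\gamma,\zeta}[i_x=i]\big).
\end{align*}
\end{definition}

This is a $\lambda$-system. Sorts, letters and equations are specified by finitely many nodes and ordinals $\leq\lambda$, so there are at most $\lambda$ of each. Both sides of each equation have the form $h_*$. Finally, $a_{k,\gamma}$ has a letter. For a node $t$ of height $0$, take $((t,0,0,0),0,\gamma+1)$ in Case 1, and $((t,0,k+1,0),0,\kappa_k)$ in Case 2.

\begin{discussion}\label{b4}
In the intended solution, $a_{k,\gamma}$ records the move whose interval on floor $k$ contains $\gamma$. The sorts $b_{k,\gamma,\zeta}$ show move $\zeta$ only once its interval has begun. So a future move is invisible from any bounded part of the floor, although the floor as a whole determines one finite word for it.

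The sorts $c_{i,\gamma,k,\zeta}$ force the finite words of different floors to agree. Their letters belong to floor $k$, but their position is on floor $i$. Such a sort shows move $\zeta$ only if $i$ is the lowest floor used by that move, and its interval there begins at or before $\gamma$. So \ISO\ can keep future moves out of these sorts as well.
\end{discussion}

\subsection{The strategy}

\begin{claim}\label{b5}
The models $M_X^\bfs$ are pairwise $\EF_{\clT,\mu}$-equivalent.
\end{claim}

\begin{proof}
We describe a strategy for \ISO. Consider move $\xi$. As $\xi\leq\hgt(t_\xi)<\rho$, the node $t'_\xi=t_\xi\rest\xi$ is defined. For $\eta<\xi$ we have $t'_\xi\rest\eta=t'_\eta$. Call a position \emph{requested} in move $\xi$ if it is the position of the sort of some element of $(A_\xi\cup B_\xi)\setminus I$.

On the side, \ISO\ chooses a tag $\ell_\xi=(t'_\xi,i_\xi,j_\xi,\delta_\xi)$, and for each $k\geq i_\xi$ a $k$-letter $x^k_\xi=(\ell_\xi,\alpha^k_\xi,\beta^k_\xi)$. A position $(k,\gamma)$ is \emph{covered by move $\xi$} if $i_\eta\leq k$ and $\alpha^k_\eta\leq\gamma<\beta^k_\eta$ for some $\eta\leq\xi$.

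\begin{enumerate}
\item[$(*)_1$] She can make these choices so that:
\begin{enumerate}[(a)]
\item $j_\eta\leq i_\xi$ for $\eta<\xi$.
\item $\alpha^k_\xi=\sup\{\beta^k_\eta:\eta<\xi\}$ for $k\geq i_\xi$, where $\sup\varnothing=0$. Also $\delta_\xi=\alpha^{i_\xi}_\xi$.
\item Every position requested in move $\xi$ is covered by move $\xi$.
\end{enumerate}
\end{enumerate}

\noindent
Why? Clauses (a) and (b) say that, on each floor $k$, the moves $\eta$ with $i_\eta\leq k$ form an initial segment of the play, and their intervals partition an initial segment of $\kappa_k$ in increasing order. Suppose this has been arranged before move $\xi$.

\mn
\textbf{Case 1.} Let $i_\xi=j_\xi=\min\{k:\xi<\kappa_k\}$. Then (a) holds.

Let $k\geq i_\xi$. All the earlier $\beta^k_\eta$ are below $\kappa_k$, and $\xi<\kappa_k$. So the ordinal $\alpha^k_\xi$ given by (b) is below $\kappa_k$. Fewer than $\kappa_0$ positions are requested. Hence we can choose $\beta^k_\xi\in(\alpha^k_\xi,\kappa_k)$ above every $\gamma$ such that $(k,\gamma)$ is requested.

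Let $k<i_\xi$. Then $\kappa_k\leq\xi$. The first $\kappa_k$ moves have placed $\kappa_k$ consecutive non-empty intervals on floor $k$, so the whole floor is already covered.

\mn
\textbf{Case 2.} Let $i_\xi=\sup\{j_\eta:\eta<\xi\}$. This is below $J$, because $\xi<\rho=J$ and $J$ is regular. Choose $j_\xi>i_\xi$ such that fewer than $\kappa_{j_\xi}$ positions are requested.

For $k\geq i_\xi$, all the earlier $\beta^k_\eta$ are below $\kappa_k$, and $\xi<J<\kappa_k$. So again $\alpha^k_\xi<\kappa_k$. If $i_\xi\leq k<j_\xi$, let $\beta^k_\xi=\kappa_k$. If $k\geq j_\xi$, choose $\beta^k_\xi<\kappa_k$ as in Case 1.

For $k<i_\xi$, let $\eta<\xi$ be least such that $k<j_\eta$. Then $i_\eta\leq k$ and $\beta^k_\eta=\kappa_k$, so floor $k$ is already covered. This proves $(*)_1$.

\medskip
Let $U_\xi$ be the set of sorts whose positions are covered by move $\xi$. For a sort $s\in U_\xi$ whose letters are $k$-letters, put
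\[
w^\xi_s=L_s\cap\{x^k_\eta:\eta\leq\xi,\ i_\eta\leq k\}.
\]

\begin{enumerate}
\item[$(*)_2$] Each $w^\xi_s$ has at most one element, and has exactly one if $s$ is marked.
\end{enumerate}
[Why? A covered position lies in exactly one of the intervals. For the other two kinds of sorts, only $x^k_\zeta$ has height $\zeta$.]

\begin{enumerate}
\item[$(*)_3$] If $\xi<\xi'$ and $s\in U_\xi$, then $w^{\xi'}_s=w^\xi_s$.
\end{enumerate}
[Why? We must show that no letter of a move $\eta>\xi$ belongs to $L_s$.

Suppose $s$ is $a_{k,\gamma}$ or $b_{k,\gamma,\zeta}$, and $i_\eta\leq k$. As $(k,\gamma)$ is covered by move $\xi$, clause $(*)_1$(b) gives $\alpha^k_\eta>\gamma$. So $x^k_\eta\notin L_s$.

Suppose $s$ is $c_{i,\gamma,k,\zeta}$. If $i_\eta\neq i$, there is nothing to prove. If $i_\eta=i$, then $\delta_\eta=\alpha^i_\eta>\gamma$, because $(i,\gamma)$ is covered by move $\xi$. So again $x^k_\eta\notin L_s$.]

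\begin{enumerate}
\item[$(*)_4$] $\bar w^\xi=\langle w^\xi_s:s\in U_\xi\rangle$ is an odd solution on $U_\xi$.
\end{enumerate}
[Why? Parity holds by $(*)_2$. In each of (E1), (E2) and (E4), the two sides select the $k$-letters chosen so far which satisfy one and the same condition.

In (E5), both sides are $\{\ell_\zeta\}$ if $\zeta\leq\xi$, $i_\zeta=i$ and $\delta_\zeta\leq\gamma$. Otherwise both are empty. Here we use $\alpha^i_\zeta=\delta_\zeta$ when $i_\zeta=i$.

For (E3), let $\{x^k_\eta\}$ be the value of $a_{k,\gamma}$. The value of $b_{k,\gamma,\zeta}$ is $\{x^k_\zeta\}$ if $\zeta\leq\eta$, and is empty if $\zeta>\eta$. In the first case both sides of (E3) are $\{t'_\zeta\}$. In the second case both are empty.]

\medskip
Now \ISO\ plays $f_\xi=f_{\bar w^\xi}$. By \ref{a3}(1), $(*)_1$(c), $(*)_3$ and $(*)_4$, this is a legal move. So she can always move, and she wins.
\end{proof}

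\section{On existence in every cardinal}

\begin{claim}\label{c1}
Assume \ref{b1}, and let $\bfs$ be as in \ref{b3}. If $\bfs$ has a total odd solution, \underline{then} $\clT$ has a $\rho$-branch.
\end{claim}

\begin{proof}
Let $a_{k,\gamma}$, $b_{k,\gamma,\zeta}$ and $c_{i,\gamma,k,\zeta}$ denote the words of the solution. First we stabilize on each floor.

\begin{enumerate}
\item[$(*)_1$] For $k<J$ and $\zeta<\rho$, there is a finite set $Z_{k,\zeta}$ of $k$-letters of height $\zeta$ such that
\[
b_{k,\gamma,\zeta}=Z_{k,\zeta}[\alpha_x\leq\gamma]\qquad\text{for all }\gamma<\kappa_k.
\]
\end{enumerate}
[Why? By (E1), the finite sets $b_{k,\gamma,\zeta}$ increase with $\gamma$. As $\cf(\kappa_k)>\aleph_0$, they are eventually constant. Let $Z_{k,\zeta}$ be the eventual value, and use (E1) again.]

\medskip
Next we compare the floors.

\begin{enumerate}
\item[$(*)_2$] $c_{i,\gamma,k,\zeta}=Z_{k,\zeta}[i_x=i,\ \delta_x\leq\gamma]$.
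\end{enumerate}
[Why? Choose $\gamma'<\kappa_k$ above $\alpha_x$ for every $x$ in the finite set $c_{i,\gamma,k,\zeta}\cup Z_{k,\zeta}$. Now apply (E4).]

\medskip
Let $Y_{i,\zeta}=\tg(Z_{i,\zeta}[i_x=i])$. Every tag $\ell$ in this set has $i_\ell=i$. So for a fixed $\zeta$, these sets are pairwise disjoint.

\begin{enumerate}
\item[$(*)_3$] $\tg(Z_{k,\zeta})=\bigcup_{i\leq k}Y_{i,\zeta}$.
\end{enumerate}
[Why? Fix $i\leq k$. Choose $\gamma<\kappa_i$ above $\delta_x$ for every $x\in Z_{k,\zeta}\cup Z_{i,\zeta}$ with $i_x=i$. By $(*)_2$, the left side of (E5) is $\tg(Z_{k,\zeta}[i_x=i])$. By $(*)_1$ and \ref{b2}(2)(c), its right side is $Y_{i,\zeta}$. Since every $k$-letter has $i_x\leq k$, the assertion follows.]

\begin{enumerate}
\item[$(*)_4$] For each $\zeta<\rho$, the set $Y_\zeta=\bigcup_{i<J}Y_{i,\zeta}$ is finite.
\end{enumerate}
[Why? In Case 1, the height of the node of a tag $\ell$ determines $i_\ell$. So at most one $Y_{i,\zeta}$ is non-empty.

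In Case 2 we have $\cf(J)>\aleph_0$. A countably infinite subset of $Y_\zeta$ would therefore be included in $\bigcup_{i\leq k}Y_{i,\zeta}$ for some $k<J$. That union is finite by $(*)_3$.]

\medskip
Let $y_\zeta=\nd(Y_\zeta)$. This is a finite set of nodes of height $\zeta$. We shall show that these sets are odd and cohere.

\begin{enumerate}
\item[$(*)_5$] For each $\zeta<\rho$, there is an odd word $y$ over $\clT$ such that:
\begin{enumerate}[(a)]
\item $\pr_\eta(y)=y_\eta$ for all $\eta\leq\zeta$.
\item Every node in $y$ has height $>\zeta$.
\end{enumerate}
\end{enumerate}

\noindent
Why? First choose $k<J$ such that
\[
\zeta<\kappa_k,\qquad\text{and}\qquad j_\ell\leq k\ \text{ for all }\ell\in\bigcup_{\eta\leq\zeta}Y_\eta.
\]
In Case 1, any $k$ with $\zeta<\kappa_k$ will do, by \ref{b2}(1)(a). In Case 2, the inequality $\zeta<\kappa_k$ is automatic. By $(*)_4$ there are fewer than $J$ tags to consider, and $J$ is regular, so such a $k$ exists.

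As $i_\ell\leq j_\ell$ for every tag, $(*)_3$ now gives
\[
\tg(Z_{k,\eta})=Y_\eta\qquad\text{for all }\eta\leq\zeta.
\]

The set $\bigcup_{\eta\leq\zeta}Z_{k,\eta}$ has fewer than $\kappa_k$ letters. Choose $\gamma<\kappa_k$ above all their $\alpha_x$, and above all their $\beta_x$ other than $\kappa_k$. Then $b_{k,\gamma,\eta}=Z_{k,\eta}$ for $\eta\leq\zeta$.

Let $y=\nd(a_{k,\gamma})$. It is odd because $a_{k,\gamma}$ is. For $\eta\leq\zeta$, equation (E3) gives
\[
\pr_\eta(y)=\nd(Z_{k,\eta})=\nd(Y_\eta)=y_\eta,
\]
which is clause (a). By (E2), the choice of $\gamma$, and \ref{b2}(2)(b),
\[
a_{k,\gamma}[\hgt(x)=\eta]=Z_{k,\eta}[\beta_x=\kappa_k]=Z_{k,\eta}[j_x>k].
\]
The condition $j_x>k$ depends only on the tag of $x$. So applying $\tg$ to this word gives $\{\ell\in Y_\eta:j_\ell>k\}$, which is empty by the choice of $k$. Hence applying $\nd$ to it also gives the empty word. That is, $y$ has no node of height $\eta$. This proves clause (b), and with it $(*)_5$.

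\begin{enumerate}
\item[$(*)_6$] Each $y_\zeta$ is odd, and $\pr_\eta(y_\zeta)=y_\eta$ for $\eta\leq\zeta<\rho$.
\end{enumerate}
[Why? Take $y$ as in $(*)_5$ for $\zeta$. All its nodes have height $>\zeta$. So $y_\zeta=\pr_\zeta(y)$ is odd, and $\pr_\eta(\pr_\zeta(y))=\pr_\eta(y)=y_\eta$.]

\medskip
By $(*)_6$ and \ref{z4}, the tree $\clT$ has a $\rho$-branch.
\end{proof}

We can now prove the results stated in \S0.

\begin{proof}[Proof of Theorem \ref{x4}]
Clearly $(c)\Rightarrow(b)$, and $(b)\Rightarrow(a)$ holds by \ref{z3}.

Assume $(a)$, and let $\rho=\rho(\lambda,\mu)$. We may assume that $\clT$ is non-empty, since otherwise we can replace it by a one-point tree. All its nodes have height $<\rho$, by $(a)$.

Suppose first that we are in Case 1 or Case 2 of \ref{b1}. The $2^\lambda$ models $M_X^\bfs$ are pairwise $\EF_{\clT,\mu}$-equivalent by \ref{b5}. By \ref{c1}, $\bfs$ has no total odd solution. So by \ref{a3}(2), none of the models embeds into another. This is $(c)$.

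We are left with $\mu=\lambda$ and $\cf(\lambda)=\aleph_0$, where $\clT$ has no infinite chain. Let $\clT^*$ be the set of pairs $(\sigma,\gamma)$ such that
\[
\sigma=\langle(t_0,\gamma_0),\ldots,(t_n,\gamma_n)\rangle,\qquad t_0<\cdots<t_n\text{ in }\clT,\qquad 0<\gamma_m<\lambda,\qquad\gamma<\gamma_n.
\]
Put $(\sigma,\gamma)<(\sigma',\gamma')$ if $\sigma$ is a proper initial segment of $\sigma'$, or if $\sigma=\sigma'$ and $\gamma<\gamma'$. This is a tree with at most $\lambda$ nodes. A chain in it involves only finitely many $\sigma$, and each of them contributes fewer than $\lambda$ nodes. So $\clT^*$ has no $\lambda$-branch.

By Case 1, clause $(c)$ holds for $\clT^*$ with $2$ in place of $\mu$. The same models are $\EF_{\clT,\lambda}$-equivalent, as follows. When \ANTI\ plays $(t_n,A_n,B_n)$, let $\gamma_n=|A_n|+|B_n|+1$. In an auxiliary play on $\clT^*$, \ISO\ names the elements of $A_n$ and $B_n$ one at a time, using the nodes
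\[
\big(\langle(t_0,\gamma_0),\ldots,(t_n,\gamma_n)\rangle,\gamma\big)\qquad(\gamma<\gamma_n).
\]
She answers with the union of the maps supplied by her auxiliary strategy.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{x5}]
1) If $\cf(\lambda)=\aleph_0$, use \ref{z3}; this is the theorem of Scott and Chang. Otherwise apply \ref{x4} with $\clT=\omega$ and $\mu=\lambda$.

\mn
2) Apply \ref{x4} with $\mu=\lambda$ to the disjoint union of the ordinals $\alpha<\cf(\lambda)$.

\mn
3) Apply \ref{x4} with $\mu=2$ to the disjoint union of the ordinals $\alpha<\lambda$. The resulting models are $\EF_{\beta,2}$-equivalent for all $\beta<\lambda$. Given $\alpha,\mu<\lambda$, a move of $\EF_{\alpha,\mu}$ can be split into $\mu$ moves of $\EF_{\mu\cdot\alpha,2}$, and the ordinal product $\mu\cdot\alpha$ is below $\lambda$.
\end{proof}

Following \cite[0.2]{Sh:1261}, non-isomorphic models are called \emph{$\bbP$-twins} if the forcing notion $\bbP$ makes them isomorphic. Our models have this property too.

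\begin{conclusion}\label{c2}
Assume \ref{b1}, and that $\clT$ has no $\rho$-branch. Let $\bbP$ be a forcing notion which preserves cofinalities and adds a $\rho$-branch to $\clT$. \underline{Then} any two distinct models $M_X^\bfs$ and $M_Y^\bfs$ are $\EF_{\clT,\mu}$-equivalent $\bbP$-twins of cardinality $\lambda$.
\end{conclusion}

\begin{proof}
We have shown that they are equivalent and not isomorphic. In the extension, \ref{b1} still holds with the same cardinals $\kappa_k$. Since letters and words are finite objects, it yields the same system $\bfs$. The proofs of \ref{a3}(1) and \ref{b5} use no property of $R$, so they apply there to the same models. Now use \ref{z3} in the extension.
\end{proof}

For example, if there is a Suslin tree, then every $\lambda$ of cofinality $\aleph_1$ carries $\bbL_{\infty,\lambda}$-equivalent twins for a ccc forcing. To see this, take $\mu=\lambda$, and let both $\clT$ and $\bbP$ be a normal Suslin tree.

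\medskip
All our models depend on the tree. When $\lambda=\lambda^{<\lambda}$, Hyttinen and Tuuri \cite{HT91} can keep one of the two models fixed as the tree varies. We do not know whether this can be done in $\ZFC$.

\begin{problem}\label{c3}
Let $\cf(\lambda)>\aleph_0$. Is there a model $M$ of cardinality $\lambda$ such that, for every tree $\clT$ with at most $\lambda$ nodes and no $\cf(\lambda)$-branch, some model of cardinality $\lambda$ is $\EF_{\clT,\lambda}$-equivalent to $M$ but not isomorphic to it?
\end{problem}

\end{document}
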